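\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of a stability criterion]
{A short proof of the stability criterion for traveling waves of
second order in time PDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the pencil $\la^2+2\om\la\p_x+H$, where the self-adjoint
operator $H$ has one negative eigenvalue and a one-dimensional kernel.
Stanislavova and Stefanov proved that it is stable exactly when
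$|\om|\geq\om^*(H)$, for an explicit number $\om^*(H)\in(0,\infty]$.

We give an elementary proof, about a page long. Eliminating the zero mode
replaces $H$ by a rank one perturbation of itself. Stability, the threshold
included, then follows by completing a square, and instability follows from
the Lax--Milgram lemma and the intermediate value theorem. No index theorem
or asymptotic expansion is used, and the non-degeneracy hypothesis of the
original theorem is not needed.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Let $\varphi(x+ct)$ be a traveling wave of the equation
$$
u_{tt}+\mathcal L u+N(u)=0,
$$
posed on the line or with periodic boundary conditions. In the frame of the
wave, small perturbations are governed by
\begin{equation}\label{lin}
u_{tt}+2\om u_{tx}+Hu=0,
\end{equation}
with $\om=c$ and $H=\mathcal L+c^2\p_x^2+N'(\varphi)$. Typically $H$ has a
zero eigenvalue, due to translation invariance, and a single negative
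eigenvalue. If $\om$ is regarded as a free parameter, the negative eigenvalue
makes \eqref{lin} unstable at $\om=0$. This raises the following

\medskip
\noindent{\bf Question:} How large must $|\om|$ be for the term $2\om u_{tx}$
to suppress all growing solutions $e^{\la t}\psi(x)$?
\medskip

Stanislavova and Stefanov \cite{SS} found the exact answer, and they
treated higher dimensional problems in \cite{SS2}. The proof in \cite{SS}
identifies the positive eigenvalues $\la$ with the zeros of a scalar function
$\mathcal G$, and obtains instability from the singular behavior of
$\mathcal G$ at $\la=0$. Stability takes three more steps. Shkalikov's index
theorem \cite{Sh} shows that there is at most one unstable eigenvalue. A
perturbation of $H$ excludes double zeros of $\mathcal G$. Finally, the
threshold value of $\om$ is reached through the Laurent series of
$\mathcal G$ and a limiting argument.

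A second approach is to count eigenvalues exactly. Bronski, Johnson and
Kapitula \cite{BJK} derived an index formula for quadratic pencils from the
Hamiltonian--Krein index theory; see also Koll\'ar and Miller \cite{KM} for a
graphical approach to such counts. The formula in \cite{BJK} requires
compactness assumptions that make the spectrum discrete, and the
invertibility of a matrix which, in our problem, vanishes at the threshold.
The index theorem of Lin and Zeng \cite{LZ} for linear Hamiltonian systems has
neither restriction. It rests on Pontryagin's invariant subspace theorem and
a detailed block decomposition of the phase space. These theories apply to
any finite number of negative eigenvalues.

Our purpose is to show that {\it the criterion of \cite{SS} can be proved in
full without counting eigenvalues and without any singular analysis at
$\la=0$.} The component of the eigenvalue equation along $\ker H$ can be
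solved exactly. What remains is a pencil of the same form, in which $H$ is
replaced by a rank one perturbation $K$ that does not depend on $\la$. Both
halves of the criterion can be read off from $K$.

The ingredients have a history. The elimination is the linear version of
Routh's removal of a cyclic coordinate \cite{Routh}, with $K$ as the amended
potential; a related projection is made in \cite[Section 3]{BJK} for the
first order system. That gyroscopic forces cannot stabilize a non-degenerate
potential with one negative direction is, in finite dimensions, a case of the
theorem of Thomson and Tait \cite{TT}. Our proof that $K\geq0$ is a variant
of the constrained positivity argument of Vakhitov--Kolokolov \cite{VK} and
Grillakis--Shatah--Strauss \cite{GSS}. The idea of solving the equation
orthogonally to the negative eigenvector, and then looking for a sign change
in the remaining scalar equation, is taken from \cite{SS}. No result of these
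works is used in the proof.

\section{Main results}

\subsection{The stability criterion for quadratic pencils}\label{sec:setup}
Let $L^2$ be the space of square integrable functions, with values in $\C$ or
$\C^n$, on the line or on a period. The inner product is linear in its first
argument, and $\p_x$ is skew-adjoint on its natural domain $D(\p_x)$. Let $H$
be a self-adjoint operator on $L^2$. We make three of the four assumptions of
\cite{SS}. The first is that, for some $\de,\si>0$,
\begin{equation}\label{A}
\left\{
\begin{array}{l}
\operatorname{spec}(H)\subset\{-\de^2\}\cup\{0\}\cup(\si^2,\infty),\\[2pt]
\ker(H+\de^2)=\C\phi,\quad \ker H=\C\psi_0,\quad \|\phi\|=\|\psi_0\|=1.
\end{array}
\right.
\end{equation}
The second is that, for large $\tau$ (we fix one such $\tau>\de^2$),
\begin{equation}\label{E}
(H+\tau)^{-1/2}\p_x(H+\tau)^{-1/2}\ \text{ and }\ (H+\tau)^{-1}\p_x
\ \text{ are bounded on } L^2.
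\end{equation}
The third is that $H$ is real:
\begin{equation}\label{G}
\overline{Hh}=H\bar h,\qquad h\in D(H).
\end{equation}

Let $V=D((H+\tau)^{1/2})$ be the energy space, with norm
$\|u\|_V=\|(H+\tau)^{1/2}u\|$. By duality, the second bound in \eqref{E}
gives $D(H)\subset D(\p_x)$. The first bound gives
$|\dpr{u'}{z}|\leq C\|u\|_V\|z\|_V$ for $u,z\in D(H)$. Hence $\dpr{Hu}{z}$
and $\dpr{u'}{z}$ extend by continuity to bounded forms on $V$, Hermitian and
skew-Hermitian respectively. We keep the same notation for the extensions.

By \eqref{G}, the space $V$ is invariant under conjugation, both forms are
real on real functions, and we may take $\phi$ and $\psi_0$ real. In
particular, $\dpr{u'}{u}=0$ for real $u\in V$. Thus $\psi_0'\perp\psi_0$, and
$H^{-1}\psi_0'$ is a well defined real element of
$D(H)\cap\{\psi_0\}^\perp$.

\begin{definition}\label{def}
An unstable mode is a pair $(\la,\psi)$, with $\Re\la>0$ and
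$0\neq\psi\in V$, such that
\begin{equation}\label{eig}
\la^2\dpr{\psi}{z}+2\om\la\dpr{\psi'}{z}+\dpr{H\psi}{z}=0
\qquad\text{for all } z\in V.
\end{equation}
The problem \eqref{lin} is called unstable if it has such a mode, and stable
if it has none.
\end{definition}

For $\psi\in D(H)$, \eqref{eig} is the equation
$\la^2\psi+2\om\la\psi'+H\psi=0$ in $L^2$.

\begin{theorem}[{cf.\ \cite[Theorem 1]{SS}}]\label{main}
Assume \eqref{A}, \eqref{E} and \eqref{G}, and let $\om\in\R$. Set
$$
\om^*(H)=
\begin{cases}
+\infty & \text{if } \dpr{H^{-1}\psi_0'}{\psi_0'}\geq0,\\[4pt]
\dfrac{1}{2\sqrt{-\dpr{H^{-1}\psi_0'}{\psi_0'}}}
& \text{if } \dpr{H^{-1}\psi_0'}{\psi_0'}<0.
\end{cases}
$$
\begin{itemize}
\item[(i)] If $|\om|<\om^*(H)$, then \eqref{lin} is unstable. It has an
unstable mode with $\psi$ real and $0<\la\leq\de$.
\item[(ii)] If $|\om|\geq\om^*(H)$, then \eqref{lin} is stable.
\end{itemize}
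\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The fourth assumption of \cite{SS}, namely
$\dpr{\phi'}{\psi_0}\neq0$, is not required.
\item Part (ii) excludes all complex $\la$ with $\Re\la>0$ and all
eigenfunctions in $V$, in particular those in $D(H)$.
\end{itemize}

\subsection{Uniqueness and regularity of the unstable mode}
The space $V$ is the one in which eigenvalues are counted in
\cite[Section 3.1]{SS}. In \cite[Section 3.2]{SS}, the eigenfunction is
constructed in $D(H)$ by an invertibility criterion for closed operators, so
the pencil is tacitly taken to be closed on $D(H)$. The next statement shows
that our eigenfunction lies in $D(H)$ under that same proviso, and that
without it the instability assertion would be false in $D(H)$.

\begin{proposition}\label{prop}
Assume \eqref{A}, \eqref{E} and \eqref{G}.
\begin{itemize}
\item[(a)] There is at most one unstable mode $(\la,\psi)$, up to scalar
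multiples of $\psi$.
\item[(b)] If $H+s\om\p_x$ is closed on $D(H)$ for every $s>0$, then
$\psi\in D(H)$.
\item[(c)] There is an $H$ satisfying all four assumptions of \cite{SS}, with
$\om^*(H)>1/2$, for which no unstable mode at $\om=1/2$ has $\psi\in D(H)$.
\end{itemize}
\end{proposition}

The hypothesis in (b) holds whenever $\p_x$ has relative bound zero with
respect to $H$. This is so for elliptic differential operators of order at
least two, such as those in the examples of \cite{SS}.

Section \ref{sec:proof} contains the whole proof of Theorem \ref{main}.
Proposition \ref{prop} plays no part in it and is proved in the Appendix.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Introduce the real functions $b,w\perp\psi_0$, the real number $\ka$ and the
operator $K$ by
$$
b=2\om\psi_0',\qquad w=H^{-1}b,\qquad \ka=\dpr{w}{b},\qquad
K=H+\dpr{\cdot}{b}\,b.
$$
Since $\ka=4\om^2\dpr{H^{-1}\psi_0'}{\psi_0'}$, the inequality
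$|\om|<\om^*(H)$ is equivalent to $1+\ka>0$.

\subsection{Elimination of the zero mode}
Let $\la\neq0$, and write $\psi=a\psi_0+v$ with
$v\in V_0:=V\cap\{\psi_0\}^\perp$. For $z=\psi_0$, equation \eqref{eig} reads
$\la^2a-\la\dpr{v}{b}=0$, that is,
$$
\la a=\dpr{v}{b}.
$$
For $z\in V_0$, the component $a\psi_0$ contributes to \eqref{eig} only the
term $\la a\dpr{b}{z}$, which therefore equals $\dpr{v}{b}\dpr{b}{z}$. Hence
\eqref{eig} has a solution $\psi\neq0$ if and only if there is
$0\neq v\in V_0$ with
\begin{equation}\label{red}
Q_\la(v,z):=\la^2\dpr{v}{z}+2\om\la\dpr{v'}{z}+\dpr{Kv}{z}=0
\qquad\text{for all } z\in V_0.
\end{equation}
The two solutions are related by $\psi=v+\la^{-1}\dpr{v}{b}\psi_0$.

\subsection{Finding an unstable mode: Proof of (i)}
Let $1+\ka>0$. Denote by $W$ the real Hilbert space of all real $q\in V_0$
with $q\perp\phi$. For every $\la\geq0$, {\it including $\la=0$}, the bounded
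real bilinear form $Q_\la$ is coercive on $W$. Indeed, by \eqref{A},
$$
Q_\la(q,q)\geq\dpr{Hq}{q}\geq\frac{\si^2}{\si^2+\tau}\|q\|_V^2,
\qquad q\in W.
$$
By the Lax--Milgram lemma, there is a unique $q_\la\in W$ with
$Q_\la(q_\la,\cdot)=-Q_\la(\phi,\cdot)$ on $W$. It depends continuously on
$\la\geq0$, because $Q_\la$ is a polynomial in $\la$ and inversion of bounded
operators is continuous. Put $v_\la=\phi+q_\la$ and
$F(\la)=Q_\la(v_\la,\phi)$. Then $F$ is real and continuous on $[0,\infty)$,
and $\dpr{v_\la}{\phi}=1$. Since $\phi$ and $W$ span $V_0$ over $\C$,
\begin{equation}\label{F}
Q_\la(v_\la,z)=F(\la)\dpr{\phi}{z}\qquad\text{for all } z\in V_0.
\end{equation}
So it suffices to find a zero of $F$ in $(0,\de]$.

At $\la=\de$, take $z=v_\de$ in \eqref{F}. As $K\geq H\geq-\de^2$,
$$
F(\de)=\de^2\|v_\de\|^2+\dpr{Kv_\de}{v_\de}\geq0.
$$

At $\la=0$, let $\beta=\dpr{\phi}{b}=\dpr{\phi}{Hw}=-\de^2\dpr{\phi}{w}$.
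Since $K\phi=-\de^2\phi+\beta b$ and $Kw=(1+\ka)b$, the function
$z=(1+\ka)\phi-\beta w\in V_0$ satisfies $Kz=-\de^2(1+\ka)\phi$. With this
$z$, \eqref{F} becomes
$$
F(0)\Big(1+\ka+\frac{\beta^2}{\de^2}\Big)=\dpr{v_0}{Kz}=-\de^2(1+\ka).
$$
Thus $F(0)<0\leq F(\de)$, and $F(\la)=0$ for some $\la\in(0,\de]$. For this
$\la$, the real function $v_\la\neq0$ solves \eqref{red}. This proves
(i).\footnote{For $\la>0$ and $\om\neq0$, the function $F$ is
$4\om^2\la^2\mathcal G$ in the notation of \cite{SS}. It is the elimination
of $\psi_0$ that allows us to evaluate it at $\la=0$ directly.}

\subsection{Excluding unstable modes: Proof of (ii)}
Let $1+\ka\leq0$, and let $v\in V_0$ solve \eqref{red} with $\Re\la>0$. Since
$H\geq0$ on $\{\phi\}^\perp$ and $\dpr{Hw}{w}=\ka<0$, we have
$\dpr{w}{\phi}\neq0$. Choose $t\in\C$ with $v-tw\perp\phi$. Then
\begin{align*}
0\leq\dpr{H(v-tw)}{v-tw}
&=\dpr{Hv}{v}-2\Re\big(\bar t\dpr{v}{b}\big)+\ka|t|^2\\
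&=\dpr{Kv}{v}-|t+\dpr{v}{b}|^2+(1+\ka)|t|^2\leq\dpr{Kv}{v}.
\end{align*}
On the other hand, $\dpr{v'}{v}$ is purely imaginary, so
$$
0=\Re\big(\bar\la\,Q_\la(v,v)\big)
=(\Re\la)\big(|\la|^2\|v\|^2+\dpr{Kv}{v}\big).
$$
Hence $v=0$. This proves (ii), and with it Theorem \ref{main}. \qed

\appendix

\section{Proof of Proposition \ref{prop}}

\subsection{Proof of (a)}
We use the familiar fact that the conserved energy vanishes on growing modes.
Let $(\la_1,\psi_1)$ and $(\la_2,\psi_2)$ be unstable modes, and let
$j,k\in\{1,2\}$. Take \eqref{eig} for $\psi_j$ with $z=\la_k\psi_k$, and add
the conjugate of \eqref{eig} for $\psi_k$ with $z=\la_j\psi_j$. The terms
containing $\om$ cancel. Dividing by $\la_j+\bar\la_k\neq0$, we get
\begin{equation}\label{energy}
\dpr{H\psi_j}{\psi_k}+\dpr{\la_j\psi_j}{\la_k\psi_k}=0.
\end{equation}
In particular $\dpr{H\psi_j}{\psi_j}<0$, so we may normalize
$\dpr{\psi_j}{\phi}=1$. By \eqref{energy},
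$$
\dpr{H(\psi_1-\psi_2)}{\psi_1-\psi_2}+\|\la_1\psi_1-\la_2\psi_2\|^2=0.
$$
The first term is non-negative, because $\psi_1-\psi_2\perp\phi$. Thus
$\la_1\psi_1=\la_2\psi_2$. Pairing with $\phi$ gives $\la_1=\la_2$, and then
$\psi_1=\psi_2$.

\subsection{Proof of (b)}
By (a) and Theorem \ref{main}, $\la$ is real and positive. The operators
$T_s=H+\tau+s\om\p_x$, $s\geq0$, form a norm continuous family of bounded
operators from $D(H)$, with the graph norm, to $L^2$. We have
$$
\Re\dpr{T_su}{u}=\|u\|_V^2\geq(\tau-\de^2)\|u\|^2.
$$
As $T_s$ is closed in $L^2$, it follows that it is injective with closed
range. The index of a semi-Fredholm operator is locally constant
\cite[Chapter IV, \S5]{Kato}, and $T_0$ is onto. Hence every $T_s$ is onto.

Choose $u\in D(H)$ with $T_{2\la}u=(\tau-\la^2)\psi$, and put $r=u-\psi\in V$.
By \eqref{eig}, $\|r\|_V^2+2\om\la\dpr{r'}{r}=0$. Taking the real part, we
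find $\psi=u\in D(H)$.

\subsection{Proof of (c)}
We work with real $2\pi$-periodic functions and complexify at the end, so
that \eqref{G} holds. Let $X$ be the closed span of $\cos(5^nx)$ and
$\sin(5^nx)$, $n\geq1$. Identify a complex sequence $y\in\ell^2$ with
$\pi^{-1/2}\Re\sum_{n\geq1}y_ne^{i5^nx}\in X$. The inner product becomes the
real part of that of $\ell^2$, and $\p_x$ becomes $i\Lambda$, where
$\Lambda=\operatorname{diag}(5^n)$.

Let $J$ be the tridiagonal matrix with $3$ on the main diagonal and $5/4$ on
the two adjacent ones, so that $1/2\leq J\leq11/2$. Define a self-adjoint
operator $A$ by
$$
A=(\Lambda^{-1/2}J\Lambda^{-1/2})^{-1}=\Lambda^{1/2}J^{-1}\Lambda^{1/2}
\ \text{ on } X,\qquad A\cos x=0,
$$
and by $A=1-\p_x^2$ on the orthogonal complement of $X$ and $\cos x$. Then
$A\geq10/11$ on $\{\cos x\}^\perp$. On $X$, the form domain of $A$ is
$D(\Lambda^{1/2})$, and $\Lambda A^{-1}=\Lambda^{1/2}J\Lambda^{-1/2}$ is
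bounded, being tridiagonal with constant diagonals. Hence
$D(A^{1/2})\subset D(|\p_x|^{1/2})$ and $D(A)\subset D(\p_x)$. By the closed
graph theorem, every bounded self-adjoint perturbation of $A$ satisfies
\eqref{E}.

The number $\rho=-(2+i)/5$ satisfies $|\rho|^2=1/5$ and
$3+\frac54(\rho+\rho^{-1})=i$. So the sequence $\xi=(\rho^n)_{n\geq1}$
satisfies $J\xi=i\xi-\frac54e_1$, where $e_1=(1,0,0,\dots)$. Put
$y=\Lambda^{-1/2}J\xi\in D(\Lambda^{1/2})$. Since $|5^ny_n|=1$ for $n\geq2$,
we have $y\notin D(\p_x)$. Nevertheless, in the sense of forms,
$$
Ay+y'=\Lambda^{1/2}(\xi+iJ\xi)=-\tfrac{5\sqrt5}{4}\,ie_1=:g\in X.
$$
Now let $\psi=y+\cos x-\sin x$. Again in the sense of forms,
$$
(A+\p_x+1)\psi=g+y-4\sin x=:f\in L^2,
$$
and so $m:=\dpr{f}{\psi}=\dpr{A\psi}{\psi}+\|\psi\|^2>0$. Define
$$
H=A-m^{-1}\dpr{\cdot}{f}\,f.
$$
Then $\psi$ solves \eqref{eig} with $\la=1$ and $\om=1/2$, while
$\psi\notin D(H)$.

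It remains to check the spectral assumptions. As $f\perp\cos x$, we have
$H\cos x=0$. On $\{\cos x\}^\perp$, the operator $H$ is a rank one
perturbation of $A\geq10/11$, so its spectrum below $10/11$ consists of at
most one simple eigenvalue. This eigenvalue exists and is negative, because
$\dpr{H\psi}{\psi}=-\|\psi\|^2$. Thus \eqref{A} holds, with
$\psi_0=\pi^{-1/2}\cos x$. The eigenvector $\phi$ is a non-zero multiple of
$(A+\de^2)^{-1}f$, in which the coefficient of $\sin x$ is $-4/(2+\de^2)$.
Hence $\dpr{\phi'}{\psi_0}\neq0$.

Since $(1,\psi)$ is an unstable mode, Theorem \ref{main} gives
$\om^*(H)>1/2$. By (a), every unstable eigenfunction at $\om=1/2$ is a
multiple of $\psi$, and so none lies in $D(H)$. \qed

\end{document}
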